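\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Inverse Problem}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\underline{Step #1:}\ }

\begin{document}
\title[Mixed data with arbitrary index sets]{The Borg--Marchenko Problem with Mixed Data and Arbitrary Index Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize when a Schr\"odinger potential in $L^p(0,\pi)$, $1\le p<\infty$, is determined by one spectrum, an arbitrary subset of its norming constants and an arbitrary subset of a second spectrum. The characterization applies to each individual potential and to all separated boundary conditions. The two index sets and the boundary conditions decide whether the data determine every potential or only a closed nowhere dense set of potentials. This set is empty for the Dirichlet condition at the common endpoint, and it is described by a trace identity otherwise.
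\end{abstract}
\maketitle

\section{\bf Introduction}

We study the Schr\"odinger equation
\[
-u''+qu=zu
\]
on $(0,\pi)$, with a real summable potential $q$, under the boundary conditions
\[
u(0)\cos\alpha-u'(0)\sin\alpha=0,\qquad u(\pi)\cos\beta+u'(\pi)\sin\beta=0,
\]
where $\alpha,\beta\in[0,\pi)$. The spectrum is denoted by $\sigma_{\alpha,\beta}$ and is always listed in increasing order.

Ambarzumian \cite{AMB} found that the zero potential is determined by its Neumann spectrum. A general potential needs more information. Two spectra with a common $\beta$ are enough, by Borg \cite{BOR} and Levinson \cite{LVS}. So is one spectrum together with the point masses of its spectral measure, by Marchenko \cite{MAR}.

Horv\'ath \cite{HOR} related recovery from arbitrary eigenvalues to completeness of exponential systems, and Horv\'ath and S\'af\'ar \cite{HS} added norming constants to the data. Their condition involves the eigenvalues of the unknown potential. It is necessary and sufficient if $\beta=0$, but only sufficient if a value $\beta\ne0$ is prescribed. Related criteria appear in \cite{BON,DLL,LX}. The same gap between the Dirichlet and Robin cases is present in the recent paper \cite[Theorem 1.1]{XYBX}, whose Robin examples of non-uniqueness allow the boundary condition to change.

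Hatino\u{g}lu \cite{HAT} asked whether one spectrum, a part of its point masses and a part of a second spectrum determine the potential. He proved that they do when the known masses and the missing eigenvalues have the same indices, and he allowed different indices under additional convergence hypotheses on the spectra. We consider his question with no restrictions.

\begin{problem}
Fix $\alpha_1\ne\alpha_2$ and $\beta$. Let $\sigma_{\alpha_2,\beta}=\{a_n\}_{n\in\N}$, $\sigma_{\alpha_1,\beta}=\{b_n\}_{n\in\N}$, and let $\gamma_n$ be the mass of the spectral measure at $a_n$. For which sets $A,B\subseteq\N=\{1,2,\dots\}$ and which potentials $q$ do the data
\begin{equation}\label{data}
\{a_n\}_{n\in\N},\qquad \{\gamma_n\}_{n\in A},\qquad \{b_n\}_{n\in\N\setminus B}
\end{equation}
determine $q$?
\end{problem}

Theorem \ref{main} gives the answer. To $A$ and $B$ we attach the defect $d$ of a trigonometric system with integer and half-integer frequencies, which does not involve $q$. Every potential is determined if $d=0$. The same is true if $\alpha_2=0$, $\beta\neq0$ and the complements of $A$ and $B$ alternate. There are no other cases with this property. In the remaining cases, no potential is determined if $\beta=0$. If $\beta\ne0$, the determined potentials are those satisfying a trace identity, and they form a closed nowhere dense set. Every other potential then shares its data with exactly one further potential if $d=1$, and with a continuum of potentials if $d\ge2$.

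The characterization for $\beta\ne0$ is the principal new result. For $\beta=0$, what we add to \cite{HS} is independence of the potential and a description of all solutions. As an illustration, take Borg's case $\alpha_2=0$, $\beta\ne0$, and remove one eigenvalue $b_j$ with $j\ge2$ from the two spectra. Then the potential is still determined if $b_j\in\sigma_{0,0}$, and there are exactly two solutions otherwise (Theorem \ref{borg}).

We also compute $d$ for all eventually periodic index sets (Theorem \ref{explicit}). For summable potentials and general index sets, the averaged counting functions of $A$ and $B$ do not decide uniqueness (Theorem \ref{rs}).

The proof identifies an isospectral set with a convex set on which the data \eqref{data} impose linear conditions and $\cot\beta$ is strictly concave. It builds on the Gelfand--Levitan method and on the isospectral deformations of \cite{IT,JL,PT}. The formula for $\cot\beta$ is known for more regular potentials \cite{CK,JL}. Ashrafyan \cite{ASH} used the sign of its nonlinear part to extend Ambarzumian's theorem on the zero potential.

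The contents of the sections are as follows.
\begin{itemize}
\item Section 2 collects facts about spectra, the $m$-function and eigenfunctions.
\item Section 3 states the closest earlier results.
\item Section 4.1 states the main theorem, and Sections 4.2 and 4.3 prove it.
\item Section 4.4 treats two spectra with missing eigenvalues.
\item Section 4.5 is devoted to computing the defect.
\item Appendix A contains the tools from function theory.
\end{itemize}

\section{\bf Preliminaries}

We fix $1\le p<\infty$ and consider real potentials in $L^p(0,\pi)$. The data \emph{determine} $q$ if no other such potential has the same data for the same $\alpha_1,\alpha_2,\beta$. We write $z=k^2$, and a dot denotes $d/dz$. The facts in this section are standard; see \cite{MAR,PT,TES}.

\subsection{\bf Spectra and characteristic functions}

Let $\eps_1,\eps_2,\eps_\beta$ equal $0$ when $\alpha_1,\alpha_2,\beta$, respectively, is zero, and $1$ otherwise. Put
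\[
k_n=n-\frac{\eps_2+\eps_\beta}{2},\qquad l_n=n-\frac{\eps_1+\eps_\beta}{2},\qquad \nu=1+\eps_2-\eps_\beta .
\]
If $\beta=0$, let $u_z$ be the solution with $u_z(\pi)=0$, $u_z'(\pi)=-1$, and let $\omega=\frac12\int_0^\pi q$. Then
\begin{equation}\label{repD}
\begin{aligned}
u_z(0)&=\frac{\sin k\pi}{k}-\omega\frac{\cos k\pi}{k^2}+\frac1{k^2}\int_0^\pi g_1(t)\cos kt\,dt,\\
-u_z'(0)&=\cos k\pi+\omega\frac{\sin k\pi}{k}+\frac1k\int_0^\pi g_2(t)\sin kt\,dt .
\end{aligned}
\end{equation}
If $\beta\ne0$, let $H=\cot\beta$, $u_z(\pi)=1$, $u_z'(\pi)=-H$ and $\omega=H+\frac12\int_0^\pi q$. Then
\begin{equation}\label{repR}
\begin{aligned}
u_z(0)&=\cos k\pi+\omega\frac{\sin k\pi}{k}+\frac1k\int_0^\pi g_1(t)\sin kt\,dt,\\
-u_z'(0)&=-k\sin k\pi+\omega\cos k\pi+\int_0^\pi g_2(t)\cos kt\,dt .
\end{aligned}
\end{equation}
Here $g_1,g_2$ are first derivatives of the kernel of a transformation operator \cite[Section 1.2]{MAR}. Each is a linear combination of $q(\frac{\pi\pm t}2)$ plus a continuous function. They belong to $L^p$ and depend continuously, in that norm, on $(q,H)\in L^p\times\R$.

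The characteristic functions
\[
P(z)=u_z(0)\cos\alpha_2-u_z'(0)\sin\alpha_2,\qquad Q(z)=u_z(0)\cos\alpha_1-u_z'(0)\sin\alpha_1
\]
have the simple zeros $a_n$ and $b_n$, respectively. We have $b_n<a_n<b_{n+1}$ if $\alpha_1>\alpha_2$, and $a_n<b_n<a_{n+1}$ otherwise. With $h=\cot\alpha_2$ for $\alpha_2\ne0$ and $h=0$ for $\alpha_2=0$,
\begin{equation}\label{asy}
a_n=k_n^2+\tfrac2\pi(\omega+h)+o(1),\qquad b_n=l_n^2+O(1).
\end{equation}
Up to adding a multiple of $P$, the function $Q$ is a nonzero multiple of $u_z(0)$ if $\alpha_2\ne0$, and of $u_z'(0)$ if $\alpha_2=0$. Hence
\begin{equation}\label{Qa}
Q(a_n)=c_0(-1)^nk_n^{1-\nu}\big(1+O(1/n)\big),
\end{equation}
where $c_0\ne0$ does not depend on $q$ or $H$. By Rouch\'e's theorem, \eqref{Qa} and the bounds $a_n-k_n^2=O(1)$, $b_n-l_n^2=O(1)$ hold uniformly on bounded sets of complex $(q,H)\in L^1\times\mathbb C$.

\subsection{\bf The $m$-function and the eigenfunctions}

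Let $s_z$ be the solution with $s_z(0)=\sin\alpha_2$, $s_z'(0)=\cos\alpha_2$. The point masses are the reciprocals of the norming constants, $\gamma_n=\|s_{a_n}\|_2^{-2}$, and $\varphi_n=\sqrt{\gamma_n}\,s_{a_n}$ are orthonormal eigenfunctions. Put $\varsigma=\sin(\alpha_2-\alpha_1)$. The function $Q/(\varsigma P)$ differs from the Weyl--Titchmarsh function $m_{\alpha_2,\beta}$ by a constant, so its residue at $a_n$ is $-\gamma_n$. Since also $u_{a_n}=\varsigma^{-1}Q(a_n)s_{a_n}$, we get
\begin{equation}\label{mass}
\gamma_n=-\frac{Q(a_n)}{\varsigma\dot P(a_n)},\qquad\text{and for }\beta\ne0,\qquad \rho_n:=\varphi_n(\pi)^2=-\frac{\varsigma}{\dot P(a_n)Q(a_n)} .
\end{equation}

Let $\theta=\pi/2$ if $\alpha_2=0$ and $\theta=0$ otherwise. Regard $\varphi_n$ as a solution at energy $k_n^2$ for the potential $q-(a_n-k_n^2)$. One iteration of the Volterra equation gives, for $n\ge2$ and uniformly in $t$,
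\begin{equation}\label{eig}
\begin{aligned}
\frac{\varphi_n(t)}{c_n}&=\cos(k_nt-\theta)+\frac{w_n(t)}{k_n}\sin(k_nt-\theta)\\
&\qquad+\frac1{2k_n}\int_0^tq(r)\sin\big(k_n(t-2r)+\theta\big)\,dr+O(n^{-2}),\\
\frac{\varphi_n'(t)}{c_n}&=-k_n\sin(k_nt-\theta)+w_n(t)\cos(k_nt-\theta)\\
&\qquad+\frac12\int_0^tq(r)\cos\big(k_n(t-2r)+\theta\big)\,dr+O(n^{-1}).
\end{aligned}
\end{equation}
Here $c_n^2=2/\pi+O(1/n)$ and $w_n(t)=h+\frac12\int_0^tq-\frac12(a_n-k_n^2)t$. In particular, $\rho_n=2/\pi+O(1/n)$.

\section{\bf Earlier inverse spectral results}

\subsection{\bf Classical results}

Of the theorems in this section, only the first is used in our proofs.

\begin{theorem}[Marchenko \cite{MAR}, see also \cite{TES}]\label{mar}
For given $\alpha_2$, the sequences $\{a_n\}_{n\in\N}$ and $\{\gamma_n\}_{n\in\N}$ determine $q\in L^1(0,\pi)$ and $\beta$.
\end{theorem}

\begin{theorem}[Borg \cite{BOR}, Levinson \cite{LVS}]
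The two spectra $\{a_n\}_{n\in\N}$ and $\{b_n\}_{n\in\N}$ determine $q\in L^1(0,\pi)$. If $\alpha_2=0$ and $\beta\ne0$, then $b_1$ may be omitted.
\end{theorem}

\subsection{\bf Results with mixed data}

A system of functions is \emph{closed} in $L^p$ if no nonzero element of $L^p$ annihilates it. For the data \eqref{data}, the criterion of Horv\'ath and S\'af\'ar reads as follows.

\begin{theorem}[Horv\'ath, S\'af\'ar \cite{HS}]
Form the system of the functions $\cos(2\sqrt\lambda\,t)$, where $\lambda$ runs over the known eigenvalues, and of their $\lambda$-derivatives at $a_n$, $n\in A$. If $\beta=0$, add one cosine with a new frequency. If this system is closed in $L^p(0,\pi)$, then the data determine $q$. The converse holds for $\beta=0$.
\end{theorem}

\begin{theorem}[Hatino\u{g}lu \cite{HAT}]\label{hat}
If $A=B$, then the data \eqref{data} determine $q\in L^1(0,\pi)$.
\end{theorem}

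Chelkak and Korotyaev \cite{CK} showed that, for $\alpha_2=0$, $\beta\ne0$ and $q\in L^2$, the spectrum and all but one of the norming constants determine $q$. This result and Borg's omission of $b_1$ are both instances of the alternation condition below.

\section{\bf The inverse problem with arbitrary index sets}

\subsection{\bf The main result}

Let $X$ be the real Banach space of entire functions $f$ such that
\begin{equation}\label{X}
k^\nu f(k^2)=\int_0^\pi g(t)\cos\Big(kt-\frac{\nu\pi}2\Big)\,dt
\end{equation}
for some real $g\in L^p(0,\pi)$, with the norm $\|f\|=\|g\|_p$. Every $g$ occurs if $\nu\le1$. If $\nu=2$, the only restriction is $\int_0^\pi g=0$.

\begin{definition}
Let $\{\lambda_j^0\}$ be the list of the numbers $k_n^2$, $n\in A$, and $l_n^2$, $n\notin B$. Let $V_0$ be the space of all $f\in X$ vanishing on this list, with a double zero at any point listed twice. The \emph{defect} of $(A,B)$ is $d=\dim V_0\in\{0,1,\dots,\infty\}$.
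\end{definition}

For instance, for the Dirichlet--Dirichlet and Neumann--Dirichlet spectra ($\alpha_2=\beta=0$, $\alpha_1=\pi/2$), $d$ is the dimension of the annihilator in $L^p(0,\pi)$ of
\begin{equation}\label{sines}
\{\sin nt\}_{n\in A}\cup\{\sin(n-\tfrac12)t\}_{n\in\N\setminus B}.
\end{equation}

\begin{definition}
Let $\N\setminus A=\{i_1<i_2<\cdots\}$ be nonempty, finite or infinite. The pair $(A,B)$ is \emph{alternating} if $\N\setminus B$ consists of exactly one index $j_r$ with $i_r<j_r\le i_{r+1}$ for each pair of consecutive elements $i_r,i_{r+1}$, and of nothing else.
\end{definition}

For a given potential $q$, set
\[
V=\{f\in X:\ f(a_n)=0\text{ for }n\in A,\ \ f(b_n)=0\text{ for }n\notin B\}.
\]

\begin{theorem}\label{main}
Let $1\le p<\infty$, let $\alpha_1,\alpha_2,\beta\in[0,\pi)$ with $\alpha_1\ne\alpha_2$, and let $A,B\subseteq\N$ be arbitrary.
\begin{enumerate}
\item[(i)] Suppose that $d=0$, or that $\alpha_2=0$, $\beta\ne0$ and $(A,B)$ is alternating. Then the data \eqref{data} determine every $q\in L^p(0,\pi)$.
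\item[(ii)] Suppose that $d\ge1$ and $\beta=0$. Then no potential is determined. The set of potentials with the same data as $q$ is homeomorphic to a nonempty open convex subset of a Banach space of dimension $d$.
\item[(iii)] In all other cases, the data determine $q$ if and only if
\begin{equation}\label{crit}
\sum_{n\in\N}\varphi_n(\pi)^2\,\frac{f(a_n)}{Q(a_n)}=0\qquad\text{for all }f\in V.
\end{equation}
These potentials form a closed nowhere dense subset of $L^p(0,\pi)$. If \eqref{crit} fails, then the number of potentials with the same data as $q$, including $q$, is exactly two for $d=1$ and is the cardinality of the continuum for $d\ge2$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $A\ne\N$ and $B=A\cup\{\min(\N\setminus A)\}$, then $(A,B)$ is alternating. So for $\alpha_2=0$, $\beta\ne0$, the lowest known eigenvalue of the second spectrum can always be omitted from Theorem \ref{hat}.
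\end{remark}

We begin with two lemmas about $X$. The first is a statement on stability of the excess of an exponential system, of the kind studied by Sedletskii \cite{SED,SED2}. Let $\lambda_j$ be the eigenvalue $a_n$ or $b_n$ that corresponds to $\lambda_j^0$, and put
\[
R(z)=\prod_j\frac{z-\lambda_j}{z-\lambda_j^0}.
\]

\begin{lemma}\label{stab}
Multiplication by $R$ maps $V_0$ bijectively onto $V$. Thus $\dim V=d$ for every $q$.
\end{lemma}

\begin{proof}
By \eqref{asy}, $\sup_j|\lambda_j-\lambda_j^0|<\infty$. Choose $c\ge2$ so that $c^2$ exceeds twice this supremum. For $|\im k|\ge c$ we have $|k^2-\lambda_j|\ge\frac12|k^2-\lambda_j^0|$ and
\[
\sum_j\frac1{|k^2-\lambda_j^0|}\le\sum_{n\ge0}\frac2{|k^2-n^2/4|}=O\Big(\frac{\log|k|}{|k|}\Big).
\]
Hence $R(k^2)^{\pm1}=1+O(|k|^{-1}\log|k|)$ there. If $f\in V_0$, then $Rf$ is entire and vanishes at every $\lambda_j$. It has exponential type in $k$, since $R(k^2)$ is a quotient of entire functions of exponential type. Lemma \ref{PW} gives $Rf-f\in X$, so $Rf\in V$. In the same way, $R^{-1}V\subseteq V_0$.
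\end{proof}

The Phragm\'en--Lindel\"of principle, applied to $(k+2ic)^{1/2}k^\nu(Rf-f)(k^2)$, also gives
\begin{equation}\label{strip}
|k^\nu(Rf-f)(k^2)|\le C\|f\|(1+|k|)^{-1/2},\qquad |\im k|\le c,\quad f\in V_0.
\end{equation}
This holds for complex $\lambda_j$ as well, with constants depending only on a bound for $|\lambda_j-\lambda_j^0|$.

For $f\in X$ we write
\[
x_n=x_n(f)=\frac{f(a_n)}{Q(a_n)},\qquad\text{and for }\beta\ne0,\qquad \ell(f)=\sum_{n\in\N}\rho_nx_n(f).
\]
Condition \eqref{crit} says that $\ell$ vanishes on $V$.

\begin{lemma}\label{coef}
Let $f\in X$, with $g$ as in \eqref{X}. Then
\begin{equation}\label{interp}
\frac{f(z)}{P(z)}=\varsigma\sum_{n\in\N}\frac{\gamma_nx_n}{a_n-z},\qquad\text{and}\qquad\sum_{n\in\N}\gamma_nx_n=0\ \text{ if }\alpha_2\ne0 .
\end{equation}
Moreover, with a constant $c_1\neq0$ independent of $q$, $H$ and $f$,
\begin{equation}\label{xn}
k_nx_n=c_1\int_0^\pi g(\pi-t)\sin k_nt\,dt+O(\|f\|/n).
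\end{equation}
In particular, the numbers $x_n$ determine $f$, and $|x_n|\le C\|f\|/n$. For $\beta\neq0$, the series $\ell(f)$ converges and defines a bounded functional on $X$.
\end{lemma}

\begin{proof}
Let $C_N$ be the circle $|z|=(N+\frac14)^2$. By \eqref{repD}, \eqref{repR} and the Riemann--Lebesgue lemma,
\begin{equation}\label{circ}
f/P=o(|k|^{-2\eps_2}),\qquad f/Q=o(|k|^{-\eps_1-\eps_2})
\end{equation}
as $z\to\infty$ on these circles or on the imaginary axis. By \eqref{mass}, the residue of $f/P$ at $a_n$ is $-\varsigma\gamma_nx_n$. The residue theorem gives \eqref{interp}.

Since $k_n-\nu/2=n-\eps_2-\frac12$, we have $\cos(k_n(\pi-t)-\nu\pi/2)=(-1)^{n+1+\eps_2}\sin k_nt$. Together with $\sqrt{a_n}=k_n+O(1/n)$ and \eqref{Qa}, this proves \eqref{xn}. The last assertion follows because $\rho_n=2/\pi+O(1/n)$ and $\sum_{n\ge2}k_n^{-1}\sin k_nt$ converges boundedly on $(0,\pi)$.
\end{proof}

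\subsection{\bf Operators with a common spectrum}

Fix $(q,\beta)$. In this subsection the boundary condition at $\pi$ is allowed to vary. Let $\mathcal I$ be the set of pairs $(\tilde q,\tilde\beta)\in L^p\times[0,\pi)$ such that $\sigma_{\alpha_2,\tilde\beta}(\tilde q)=\{a_n\}_{n\in\N}$. Objects attached to such a pair carry a tilde. By Lemma \ref{coef}, the set
\[
\Omega=\{f\in X:\ 1+x_n(f)>0\text{ for all }n\}
\]
is open and convex.

\begin{theorem}\label{iso}
The map $(\tilde q,\tilde\beta)\mapsto f=\tilde Q-Q$ is a homeomorphism of $\mathcal I$ onto $\Omega$, and $\tilde\gamma_n=\gamma_n(1+x_n)$. If $\beta=0$, then $\tilde\beta=0$. If $\beta\ne0$, then $\tilde\beta\ne0$ and
\begin{equation}\label{trace}
\tilde H-H=\mathcal H(f):=\sum_{n\in\N}\frac{\rho_nx_n}{1+x_n}=\ell(f)-\sum_{n\in\N}\frac{\rho_nx_n^2}{1+x_n}.
\end{equation}
\end{theorem}

For more regular potentials, \eqref{trace} is the identity of \cite{JL,CK}; see also \cite{AH}. We give a full proof, since we need the exact range $\Omega$ for $L^p$ potentials and all boundary conditions.

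\begin{proof}
Call $f\in X$ \emph{finite} if only finitely many $x_n(f)$ are nonzero. We first check that the map is injective with values in $\Omega$. We then invert it on finite functions and pass to the limit.

\step{1} \emph{The direct map.} Let $(\tilde q,\tilde\beta)\in\mathcal I$. By \eqref{asy}, $\eps_{\tilde\beta}=\eps_\beta$ and $\tilde\omega=\omega$. The functions $\tilde P$ and $P$ have order $1/2$, the same zeros and the same asymptotics, so $\tilde P=P$. Hence $f$ is a multiple of $\tilde u_z(0)-u_z(0)$ if $\alpha_2\ne0$, and of $\tilde u_z'(0)-u_z'(0)$ if $\alpha_2=0$. By \eqref{repD} and \eqref{repR}, $f$ lies in $X$ and depends continuously on $(\tilde q,\tilde\beta)$. By \eqref{mass}, $\tilde\gamma_n=\gamma_n(1+x_n)$. So $f\in\Omega$, and the map is injective by Theorem \ref{mar}.

\step{2} \emph{Finite functions are dense in $X$.} It suffices to approximate those $f\in X$ for which $g\in C_c^\infty(0,\pi)$. For such $f$, the values of $f/P$ on $C_N$ and its residues $r_n$ decay faster than any power. Hence $\sum r_n=0$, and \eqref{interp} gives
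\[
f(z)=\sum_{n\ge2}r_n(a_n-a_1)\frac{P(z)}{(z-a_n)(z-a_1)} .
\]
By Lemma \ref{PW}, the $n$th fraction is an element of $X$ of norm $O(n^2)$. It is finite, and the series converges in $X$.

\step{3} \emph{The inverse map on finite functions.} Let $f\in\Omega$ satisfy $x_n=0$ for $n>N$. Put
\begin{gather*}
\Phi=(\varphi_1,\dots,\varphi_N)^T,\qquad D=\operatorname{diag}(x_1,\dots,x_N),\\
\Lambda=\operatorname{diag}(a_1,\dots,a_N),\qquad Z(t)=\int_0^t\Phi\Phi^T .
\end{gather*}
As $0\le Z\le I$ and $D>-I$, the matrix $U=(I+ZD)^{-1}$ exists. Define
\[
\Psi=U\Phi,\qquad\kappa=\Phi^TD\Psi=(\log\det(I+ZD))',\qquad\tilde q=q-2\kappa'.
\]
The function $\kappa$ is $C^1$ and does not change when $N$ is increased. Differentiate $(I+ZD)\Psi=\Phi$ twice and use the Wronskian identity $\Phi'\Phi^T-\Phi\Phi'^T=Z\Lambda-\Lambda Z$. This gives
\begin{equation}\label{Psi}
\Psi'=U\Phi'-\kappa\Psi,\qquad (I+ZD)(\Psi''+\Lambda\Psi)=(q-2\kappa')\Phi .
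\end{equation}
Thus the components of $\Psi$ satisfy $-\psi_n''+\tilde q\psi_n=a_n\psi_n$.

At $t=0$ we have $U=I$ and $\kappa(0)=\sin^2\alpha_2\sum\gamma_nx_n=0$ by \eqref{interp}. So $\psi_n$ has the same initial values as $\varphi_n$. At $t=\pi$ we have $Z=I$, so
\[
\psi_n(\pi)=\frac{\varphi_n(\pi)}{1+x_n},\qquad \psi_n'(\pi)=\frac{\varphi_n'(\pi)-\kappa(\pi)\varphi_n(\pi)}{1+x_n}.
\]
Hence $\psi_n$ satisfies the Dirichlet condition at $\pi$ if $\beta=0$. If $\beta\ne0$, it satisfies the condition with $\tilde H=H+\kappa(\pi)=H+\mathcal H(f)$. Since $N$ can be arbitrarily large, every $a_n$ is an eigenvalue of the new problem, and by \eqref{asy} there are no others.

Finally, $(UZ)'=\Psi\Psi^T$, so $\|\psi_n\|_2^2=(1+x_n)^{-1}$ and $\tilde\gamma_n=\gamma_n(1+x_n)$. By Step 1 and Lemma \ref{coef}, $\tilde Q-Q=f$.

\step{4} \emph{A linear estimate.} For finite $f\in X$, let $F(t,y)=\sum x_n\varphi_n(t)\varphi_n(y)$ and $F_1=\partial_tF$. We claim that
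\begin{equation}\label{est}
\sup_{t,y}|F(t,y)|+\sup_t\int_0^\pi|F_1(t,y)|\,dy+\Big(\int_0^\pi|F_1(t,t)|^p\,dt\Big)^{1/p}\le C\|f\| .
\end{equation}
Let $Y$ stand for any sum $Y(\tau)=\sum\eta_ne^{ik_n\tau}$ with $|\eta_n|\le C\|f\|/n$. By the Hausdorff--Young inequality, its $L^p$ norm over the period $4\pi$ is $O(\|f\|)$. Put $S(\tau)=\sum k_nx_n\sin k_n\tau$. The nonzero functions $\sin k_n\tau$ are orthogonal and closed in $L^1(0,\pi)$. So by \eqref{xn}, the difference $S(\tau)-\frac\pi2c_1g(\pi-\tau)$ on $(0,\pi)$ is a combination of sums $Y(\pm\tau)$. Since $|S|$ is even and $2\pi$-periodic, the $L^p$ norm of $S$ over a period is also $O(\|f\|)$.

Now multiply out the expansions \eqref{eig}. Up to an error that is uniformly $O(\|f\|)$, the function $F_1(t,y)$ equals
\[
-\tfrac1\pi\big[\cos2\theta\;S(t+y)+S(t-y)\big]
\]
plus a fixed number of terms of the forms
\[
v(t,y)\,Y(\pm t\pm y),\qquad\int_0^{\tau}q(r)\,Y(\pm t\pm y\pm2r)\,dr\quad(\tau=t\text{ or }y),
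\]
where $v$ is bounded and independent of $f$. Therefore the $L^1$ norm of $F_1$ in either variable is $O(\|f\|)$, uniformly in the other variable. As $F$ is symmetric and $F(0,0)=0$ by \eqref{interp}, this bounds the first two terms of \eqref{est}.

On the diagonal the non-oscillating terms cancel:
\begin{align*}
c_n^{-2}\varphi_n(t)\varphi_n'(t)&=\cos2\theta\Big[-\frac{k_n}2\sin2k_nt+w_n(t)\cos2k_nt\Big]\\
&\qquad+\frac12\int_0^tq(r)\cos2k_n(t-r)\,dr+O(1/n).
\end{align*}
So $F_1(t,t)$ is a sum of a multiple of $S(2t)$, bounded multiples of terms $Y(\pm2t)$, terms $\int_0^tq(r)Y(\pm2(t-r))\,dr$, and an error $O(\|f\|)$. Young's inequality completes the proof of \eqref{est}.

\step{5} \emph{Passage to the limit.} In the setting of Step 3, the function $K(t,y)=\Phi(y)^TD\Psi(t)$ satisfies the Gelfand--Levitan equation
\begin{equation}\label{GL}
K(t,y)+\int_0^tF(y,r)K(t,r)\,dr=F(t,y),
\end{equation}
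and $\kappa(t)=K(t,t)$. The matrix $DU$ is symmetric, so \eqref{Psi} gives $\kappa'=2\Phi'^TD\Psi-\kappa^2$. Differentiating \eqref{GL} in $y$, we obtain
\begin{equation}\label{kappa}
\kappa'(t)=2F_1(t,t)-2\int_0^tF_1(t,r)K(t,r)\,dr-\kappa(t)^2 .
\end{equation}

Let $f\in\Omega$, and let $f_j\to f$ be finite. For some $\eta\in(0,1)$ and all large $j$, we have $1+x_n(f_j)\ge\eta$ for all $n$. The operator on the left of \eqref{GL} is then bounded below by $\eta$ on $L^2(0,t)$, being a compression of an operator with eigenvalues $1+x_n(f_j)$. By \eqref{est}, the kernels $F$ of the $f_j$ form a Cauchy sequence in all three norms appearing there. Hence $K_j(t,\cdot)$ is Cauchy in $L^2(0,t)$ uniformly in $t$, and then \eqref{GL} shows that $K_j$ converges uniformly. By \eqref{kappa}, $\kappa_j'$ converges in $L^p$.

So the pairs constructed in Step 3 converge to a pair $(\tilde q,\tilde\beta)$. Their characteristic functions are $P$ and $Q+f_j$, whence $\tilde P=P$ and $\tilde Q=Q+f$. This proves surjectivity. Since the argument applies to every sequence of finite functions tending to $f$, and finite functions are dense, the inverse map is continuous. Formula \eqref{trace} passes to the limit because $\mathcal H$ is continuous on $\Omega$, by Lemma \ref{coef}.
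\end{proof}

\subsection{\bf Proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
We describe the solutions inside $V$, count them on each line, and finally study the set where \eqref{crit} holds.

\step{1} \emph{The set of solutions.} Let $(\tilde q,\tilde\beta)\in\mathcal I$ correspond to $f\in\Omega$. Then $\tilde\gamma_n=\gamma_n$ if and only if $f(a_n)=0$. By interlacing, $\tilde b_n$ is the only zero of $Q+f$ in the component of $\R\setminus\{a_j\}_{j\in\N}$ containing $b_n$. So $\tilde b_n=b_n$ if and only if $f(b_n)=0$. The set of potentials with the same data and boundary conditions as $q$ is therefore homeomorphic to
\[
\Omega\cap V\quad\text{if }\beta=0,\qquad\quad\{f\in\Omega\cap V:\mathcal H(f)=0\}\quad\text{if }\beta\ne0 .
\]
With Lemma \ref{stab}, this proves (ii) and the case $d=0$ of (i). From now on $\beta\ne0$.

\step{2} \emph{Solutions on a line.} Let $\mathcal K=\{f\in X:x_n(f)\ge0\text{ for all }n\}$. For $f\in V\setminus\{0\}$, we have $\mathcal H(tf)=t\chi(t)$, where
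\[
\chi(t)=\sum_n\frac{\rho_nx_n}{1+tx_n}=\ell(f)-t\sum_n\frac{\rho_nx_n^2}{1+tx_n},\qquad x_n=x_n(f).
\]
This function is continuous and strictly decreasing on the interval $\{t:tf\in\Omega\}$, and $\chi(0)=\ell(f)$. If $\ell(f)=0$, there is no nonzero solution on $\R f$. Otherwise, change the sign of $f$ so that $\ell(f)>0$. If $f\in\mathcal K$, then $\chi>0$, and again there is no nonzero solution. If $f\notin\mathcal K$, then $x_n$ attains a negative minimum, since $x_n\to0$. The interval then has a finite right endpoint, at which $\chi\to-\infty$, and there is exactly one nonzero solution.

Thus the solutions other than $q$ are in bijection with the rays of the open cone
\[
\mathcal C=\{f\in V:\ell(f)>0\}\setminus\mathcal K .
\]
In particular, \eqref{crit} implies uniqueness.

\step{3} \emph{Alternating pairs.} Let $\alpha_2=0$ and let $(A,B)$ be alternating. Adding a constant to $q$ does not affect uniqueness, so assume that both spectra are positive. Since $b_n<a_n<b_{n+1}$, alternation means that $a_{i_r}<b_{j_r}<a_{i_{r+1}}$. Put
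\[
W(z)=\frac1{a_{i_1}-z}\prod_r\frac{1-z/b_{j_r}}{1-z/a_{i_{r+1}}}.
\]
The residues of $W$ all have the same sign, and $|W(iy)|\ge|a_{i_1}-iy|^{-1}$ for real $y$. For $f\in V$, the function $f/(PW)$ is entire of order at most $1/2$. By \eqref{circ}, it is $o(|z|)$ on the imaginary axis, so it is constant by the Phragm\'en--Lindel\"of principle. By \eqref{interp}, either $f$ or $-f$ belongs to $\mathcal K$. As $\ell\ge0$ on $\mathcal K$, the cone $\mathcal C$ is empty. This completes the proof of (i).

\step{4} \emph{The number of solutions.} Assume that we are in case (iii) and that \eqref{crit} fails. If $d\ge2$, choose $f_0\in V\setminus\{0\}$ with $\ell(f_0)=0$. Since all $\rho_n$ are positive, some $x_n(f_0)$ is negative. So $\mathcal C$ contains every $f\in V$ near $f_0$ with $\ell(f)>0$, and it has a continuum of rays.

If $d=1$, let $f$ span $V$, with $\ell(f)>0$. We must show that $f\notin\mathcal K$. Suppose that $f\in\mathcal K$. Then $\sum\gamma_nx_n\neq0$, so $\alpha_2=0$ by \eqref{interp}. The zeros of $f$ are exactly the points $\lambda_j$, and they are simple. Indeed, an additional zero could be divided out, together with its conjugate if it is not real, and this would give $\dim V\ge2$. Hence the poles of $f/P$ are exactly the $a_n$ with $n\notin A$, and its zeros are exactly the $b_n$ with $n\notin B$. The series in \eqref{interp} has nonnegative coefficients, not all zero. So it has exactly one zero between any two consecutive poles and no other real zeros. Thus $(A,B)$ is alternating, which is excluded in case (iii).

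\step{5} \emph{The exceptional set.} We now let $(q,H)$ vary. For $f\in V_0$, put
\begin{equation}\label{lf}
\ell_f(q,H)=\ell(Rf)=-\varsigma\sum_n\frac{(Rf)(a_n)}{\dot P(a_n)Q(a_n)^2},
\end{equation}
where $R$, $P$, $Q$ and $a_n$ belong to $(q,H)$. By Lemma \ref{stab}, \eqref{crit} holds if and only if $\ell_f(q,H)=0$ for all $f\in V_0$. By \eqref{strip} and the proof of \eqref{xn}, for large $n$ the $n$th term $\rho_nx_n(Rf)$ of the series equals
\[
\frac{2c_1}{\pi k_n}\int_0^\pi g(\pi-t)\sin k_nt\,dt+O(n^{-3/2}),
\]
uniformly on bounded sets of complex $(q,H)\in L^1\times\mathbb C$. The main term does not depend on $(q,H)$. So the tails of \eqref{lf} tend to zero uniformly on such sets. This has two consequences.

First, $\ell_f(q_j,H_j)\to\ell_f(q,H)$ whenever $(q_j,H_j)$ is bounded in $L^1\times\R$ and the characteristic functions converge locally uniformly to those of $(q,H)$. Indeed, each eigenvalue converges, $R_jf\to Rf$ locally uniformly, and so each term of \eqref{lf} converges. In particular, \eqref{crit} defines a closed set. Moreover, for any real $H'$,
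\begin{equation}\label{delta}
\ell_f(q,H')=\lim_{\eta\to0+}\ell_f\Big(q+\frac{H'-H}{\eta}\mathbf 1_{(\pi-\eta,\pi)},\,H\Big),
\end{equation}
because for the potentials on the right $(u_z(\pi-\eta),u_z'(\pi-\eta))\to(1,-H')$.

Second, $\tau\mapsto\ell_f(q+\tau v,H)$ is real analytic for real $q,v\in L^p$. Indeed, by Rouch\'e's theorem, every real $\tau$ is the center of a complex disc in which all the zeros $a_n$, $b_n$ remain simple and holomorphic. The functions $P$ and $Q$ never have a common zero. So the terms of \eqref{lf} are holomorphic in this disc, and the series converges uniformly.

Suppose that, for the given $H$, condition \eqref{crit} holds on a nonempty open subset of $L^p$. Choose $f\in V_0\setminus\{0\}$. By analyticity, $\ell_f(\cdot,H)$ vanishes on $L^p$. By \eqref{delta}, $\ell_f$ vanishes on all of $L^p\times\R$. Fix $(q,H)$, and for small $t$ let $(q_t,H_t)$ correspond to $tRf$ under Theorem \ref{iso}. This pair has the same $P$ and $R$, while $Q$ is replaced by $Q+tRf$. With $x_n=x_n(Rf)$, we get
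\[
0=\ell_f(q_t,H_t)=\sum_n\frac{\rho_nx_n}{(1+tx_n)^2}.
\]
Differentiation at $t=0$ gives $\sum\rho_nx_n^2=0$, so $Rf=0$. This contradiction completes the proof.
\end{proof}

\begin{remark}
If $\beta$ is also unknown, Step 1 shows that the data determine $(q,\beta)$ if and only if $d=0$. For $\beta\neq0$, formula \eqref{trace} shows that \eqref{crit} holds exactly when $(q,\beta)$ maximizes $\cot\tilde\beta$ among all pairs $(\tilde q,\tilde\beta)$ with the same data.
\end{remark}

\begin{remark}
Let $\alpha_2=\beta\ne0$ and $q(t)=q(\pi-t)$. Then $\rho_n=\gamma_n\sin^2\alpha_2$, so \eqref{crit} follows from \eqref{interp} for all $A$ and $B$. Taking $q=0$, $A=\emptyset$ and $B=\N$ gives Ambarzumian's theorem and its extension in \cite{ASH}.
\end{remark}

\subsection{\bf Two spectra with missing eigenvalues}

When no point masses are given, \eqref{crit} becomes an inclusion between spectra.

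\begin{theorem}\label{borg}
Let $q\in L^p(0,\pi)$, $\beta\ne0$ and $B\subseteq\N$. Consider the data $\{a_n\}_{n\in\N}$, $\{b_n\}_{n\in\N\setminus B}$.
\begin{enumerate}
\item[(i)] If $\alpha_2=0$, they determine $q$ if and only if $B=\{1\}$ or $\{b_n\}_{n\in B}\subseteq\sigma_{0,0}(q)$.
\item[(ii)] If $\alpha_1=0$, they determine $q$ if and only if $\{b_n\}_{n\in B}\subseteq\sigma_{\alpha_2,0}(q)$.
\item[(iii)] If $\alpha_1\ne0$ and $\alpha_2\ne0$, they determine $q$ if and only if $\{b_n\}_{n\in B}\subseteq\sigma_{\alpha_2,\beta'}(q)$ for some $\beta'\in[0,\pi)$.
\end{enumerate}
When uniqueness fails, there are exactly two solutions if $\#B=\eps_1+\eps_2$, and a continuum otherwise.
\end{theorem}

\begin{proof}
Here $A=\emptyset$, and $(A,B)$ is alternating only for $B=\{1\}$. The Weyl function at the endpoint $\pi$ is
\[
M(z)=\frac{s_z(\pi)}{s_z'(\pi)+Hs_z(\pi)}=\sum_n\frac{\rho_n}{a_n-z},
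\]
and it is $O(1/|k|)$ on the circles $C_N$. Integrate $fM/Q$ over $C_N$ and use \eqref{circ}. For $f\in V$, this gives
\begin{equation}\label{dual}
\ell(f)=\sum_{n\in B}\frac{f(b_n)}{\dot Q(b_n)}M(b_n).
\end{equation}

In cases (i) and (ii), Lemma \ref{PW} gives $Q/(z-b_j)\in V$ for each $j\in B$. So $\ell$ vanishes on $V$ if and only if $M(b_j)=0$, that is $b_j\in\sigma_{\alpha_2,0}(q)$, for all $j\in B$.

In case (iii), integration of $f/Q$ shows that $\sum_{n\in B}f(b_n)/\dot Q(b_n)=0$ for $f\in V$. Also, $Q/((z-b_i)(z-b_j))\in V$ for distinct $i,j\in B$. By \eqref{dual}, $\ell$ vanishes on $V$ if and only if $M$ is constant on $\{b_j\}_{j\in B}$. This says that all the solutions $s_{b_j}$, $j\in B$, satisfy one boundary condition at $\pi$.

The functions just exhibited show that $d=\infty$ if $B$ is infinite. If $B$ is finite, then $f/Q$ is rational, and by \eqref{circ} these functions span $V$. So $d=\max(0,\#B+1-\eps_1-\eps_2)$. Theorem \ref{main} now gives all the assertions.
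\end{proof}

\subsection{\bf Computing the defect}

We return to arbitrary $\beta$, $A$ and $B$. Put
\begin{gather*}
\delta(t)=\#\{n\in A:k_n\le t\}-\#\{n\in B:l_n\le t\},\\
J(r)=(\eps_1+\eps_2)\log r+2\int_1^r\frac{\delta(t)}t\,dt .
\end{gather*}
Let $G(z)=\prod_j(1-z/\lambda_j^0)$, with the factor $z$ in place of any factor with $\lambda_j^0=0$. Let $E(k)=k^\nu G(k^2)$. The number of zeros of $E$ in $|k|\le t$ is $n_E(t)=\nu+2\lfloor t+(\eps_1+\eps_\beta)/2\rfloor+2\delta(t)$, so
\begin{equation}\label{count}
\int_1^r\frac{n_E(t)}t\,dt=2r+J(r)+O(1).
\end{equation}
The next lemma uses classical arguments of Levinson \cite{LVS2}. For $j=0$, part (a) corresponds to the sufficient condition in \cite[Theorem 1.13]{HS}.

\begin{lemma}\label{jensen}
{\rm(a)} If $j\ge0$ is an integer and $\limsup_{r\to\infty}[J(r)+(2j+1-1/p)\log r]>-\infty$, then $d\le j$.

{\rm(b)} If $d<\infty$, then $V_0$ consists of the products of $G$ with the real polynomials of degree less than $d$.
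\end{lemma}

\begin{proof}
If $d>j$, some nonzero $f\in V_0$ has $j$ additional zeros. By H\"older's inequality,
\[
|k^\nu f(k^2)|\le\eta(y)\,y^{1/p-1}e^{\pi y},\qquad y=|\im k|,
\]
where $\eta$ is bounded and tends to $0$ as $y\to\infty$. Jensen's formula, \eqref{count} and Fatou's lemma give $J(r)+(2j+1-1/p)\log r\to-\infty$. This proves (a).

If $d<\infty$ and $f\in V_0\setminus\{0\}$, then $f/G$ has finitely many zeros, since otherwise division would produce infinitely many independent elements of $V_0$. Having order at most $1/2$, it is a polynomial. By the division property in Appendix A, we may replace it by any real polynomial of no larger degree. This proves (b).
\end{proof}

If $A=B$, then $2\int_1^r\delta(t)t^{-1}dt\ge-\log r-C$, because $|k_n-l_n|\le\frac12$. So $d=0$, and Theorem \ref{hat} is contained in Theorem \ref{main}(i).

\begin{theorem}\label{explicit}
{\rm(i)} Let $p=2$ and $J(r)=O(\log r)$, which holds whenever $\delta$ is bounded. Then $d$ is the number of integers $j\ge0$ such that $k^{2j}E(k)\in L^2(\R)$.

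{\rm(ii)} Let $1\le p<\infty$, and let $A$ and $B$ be eventually periodic. If $A$ has larger density than $B$, then $d=0$. If it has smaller density, then $d=\infty$. If the densities are equal, then $d$ is the number of integers $j\ge0$ such that
\[
\vartheta+2j<\frac1p-1,\qquad\text{where}\quad\vartheta=\eps_1+\eps_2+\lim_{r\to\infty}\frac2r\int_0^r\delta(t)\,dt .
\]
\end{theorem}

\begin{proof}
(i) By Lemma \ref{jensen}, $d$ is finite and equals the number of $j$ with $z^jG\in X$. If $k^{2j}E\in L^2(\R)$ and $E$ has type $\tau$, then $n_E(t)\sim2\tau t/\pi$, so $\tau=\pi$ by \eqref{count}. The Paley--Wiener theorem gives the claim.

(ii) If $A$ has larger density, then $J$ grows linearly and Lemma \ref{jensen}(a) applies. For the other cases, let $T$ be a common period. Apart from finitely many, the positive zeros of $E$ form $m$ progressions $\{T(c+n)\}_{n\ge0}$ with $c>0$, where $m/T-1$ is the density of $A$ minus that of $B$. As $k\to+\infty$, each progression contributes the factor
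\[
\frac{\Gamma(c)^2}{\Gamma(c+k/T)\Gamma(c-k/T)}=\text{const}\cdot k^{1-2c}\,\sin\pi(c-k/T)\,\big(1+O(1/k)\big),
\]
which has type $\pi/T$. If $m<T$, multiplying $E$ by cosine transforms of functions in $C_c^\infty(0,\eta)$, with $\eta$ small, gives $d=\infty$.

Let $m=T$. Twice the counting function of a progression is eventually $2t/T+1-2c$ plus a periodic function of mean zero. The mean of $n_E(t)-2t$ is $\vartheta$. Hence $E(k)=k^\vartheta(\Theta(k)+O(1/k))$ as $k\to+\infty$, where $\Theta$ is a trigonometric polynomial. Also $J(r)=\vartheta\log r+O(1)$, so Lemma \ref{jensen}(a) gives the required upper bound for $d$.

Conversely, let $s=\vartheta+2j<1/p-1\le0$. Then $k^{2j}E$ has type $\pi$ and is bounded on $\R$, so it is the Fourier transform of a distribution supported in $[-\pi,\pi]$. On $\R$ it is an integrable function plus a finite combination of functions $e^{i\xi k}|k|^s\mathbf 1_{\{\pm k>1\}}$. The inverse transform of each of these is a locally integrable function with at most one singular point, near which it is $O(|t-\xi|^{-1-s}+|\log|t-\xi||)$. Since $p(1+s)<1$, the distribution belongs to $L^p$. So $z^jG\in V_0$.
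\end{proof}

\begin{example}
Take the Dirichlet--Dirichlet and Neumann--Dirichlet spectra and integers $T\ge1$, $s\ge0$. Replace each eigenvalue $b_{Tn}$ by the mass $\gamma_{Tn+s}$. Then $\vartheta=1-(2s+1)/T$. The data determine every potential in $L^p$ if $2s+1\le(2-1/p)T$, and they determine none otherwise.
\end{example}

Every set of positive integer and half-integer frequencies occurs in \eqref{sines}, so a general formula for $d$ would settle the completeness problem for all such sine systems. We do not obtain one. For $p=1$, the answer depends on more than the averaged counting functions.

\begin{theorem}\label{rs}
Let $p=1$, $\alpha_2=\beta=0$ and $\alpha_1=\pi/2$. There are pairs $(A,B)$ and $(A',B')$ whose functions $\delta$, $\delta'$ are bounded and satisfy
\[
\Big|\int_0^r\big(\delta(t)-\delta'(t)\big)\,dt\Big|\le\frac12\qquad\text{for all }r>0,
\]
such that the first pair determines every potential and the second determines none.
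\end{theorem}

\begin{proof}
Given $t_m\in\{3m,3m+1\}$ for $m\in\N$, let $\N\setminus A=\{t_m\}$ and $\N\setminus B=\{t_m+1\}$. The frequencies in \eqref{sines} are then the positive integers, with each $t_m$ moved to $t_m+\frac12$. Any two such choices satisfy the stated bounds, and $J(r)=-\frac13\log r+O(1)$ for each of them. For the second pair take $t_m=3m$. Then $d=1$ by Theorem \ref{explicit}(ii).

For the first pair, let $r_m=\pm1$ be the Rudin--Shapiro sequence. Take $t_m=3m$ if $r_m=1$, and $t_m=3m+1$ otherwise. Suppose that $d\ge1$. By Lemma \ref{jensen}, $G\in X$, so for some $g\in L^1(0,\pi)$,
\[
E(k)=\frac{\sin\pi k}\pi\prod_{j\in\N}\frac{1-k^2/(t_j+\frac12)^2}{1-k^2/t_j^2}=\int_0^\pi g(t)\sin kt\,dt .
\]
By \eqref{RS},
\begin{equation}\label{sum}
\sum_{m\le N}(-1)^{m+1}r_mE(3m)=O(\sqrt N).
\end{equation}
If $r_m=-1$, then $E(3m)=0$. Let $r_m=1$ and $k\to3m$. The sine factor and the factor with $j=m$ together tend to a number with sign $(-1)^{m+1}$, whose modulus is bounded below uniformly in $m$. The other factors are positive, and the logarithm of their product is
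\[
\frac16\sum_{j\ne m}\Big(\frac1{j-m}+\frac1{j+m}-\frac2j\Big)+O(1)=-\frac13\log m+O(1).
\]
Hence $(-1)^{m+1}E(3m)\ge cm^{-1/3}$ with $c>0$. By \eqref{RS}, we have $r_m=1$ for $N/2+O(\sqrt N)$ indices $m\le N$. So the sum in \eqref{sum} is at least a positive multiple of $N^{2/3}$ for large $N$, which is a contradiction. Thus $d=0$ for the first pair, and Theorem \ref{main} finishes the proof.
\end{proof}

\appendix
\section{Tools from function theory}

We refer to \cite{LEV} for the theorems of Hadamard, Jensen, Phragm\'en--Lindel\"of and Paley--Wiener, and for two further facts. An entire quotient of entire functions of exponential type has exponential type. A nonzero even or odd entire function of exponential type $\tau$ that belongs to $L^2(\R)$ has $2\tau t/\pi+o(t)$ zeros in $|k|\le t$.

\begin{lemma}\label{PW}
Let $f$ be entire and real on $\R$, and let $f(k^2)$ have exponential type. Suppose that, for some $c\ge2$,
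\[
|k^\nu f(k^2)|\le C_0\,\frac{\log|k|}{|k|}\,e^{\pi|\im k|}\qquad\text{for }|\im k|\ge c .
\]
Then $f\in X$ and $\|f\|\le C(c,p)\,C_0$.
\end{lemma}

\begin{proof}
By the Phragm\'en--Lindel\"of principle, $k^\nu f(k^2)$ is bounded in the strip $|\im k|\le c$, so its type is at most $\pi$. On the line $\im k=c$ it belongs to $L^r$ for every $r\in(1,2]$. By the Paley--Wiener theorem and the Hausdorff--Young inequality, it is the Fourier transform of a function in $L^p(-\pi,\pi)$ of norm at most $C(c,p)C_0$. Its parity and reality give the form \eqref{X}.
\end{proof}

The lemma implies the following division property. If $f\in X$, and $r_1,r_2$ are real polynomials such that $f/r_1$ is entire and $\deg r_2\le\deg r_1$, then $r_2f/r_1\in X$. Indeed, $r_2/r_1$ is a constant plus $O(1/z)$ at infinity.

Finally, the Rudin--Shapiro sequence $r_m=\pm1$ satisfies \cite{RUD}
\begin{equation}\label{RS}
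\sup_{t\in\R}\Big|\sum_{m=1}^Nr_me^{imt}\Big|\le C\sqrt N\qquad\text{for all }N\in\N .
\end{equation}

\begin{thebibliography}{99}
\bibitem{AMB} V. Ambarzumian, \emph{\"Uber eine Frage der Eigenwerttheorie}, Z. Phys. 53 (1929), 690--695.
\bibitem{ASH} Yu. Ashrafyan, \emph{A new kind of uniqueness theorems for inverse Sturm--Liouville problems}, Bound. Value Probl. 2017, No. 79.
\bibitem{AH} Yu. A. Ashrafyan, T. N. Harutyunyan, \emph{Inverse Sturm--Liouville problems with fixed boundary conditions}, Electron. J. Differential Equations 2015, No. 27.
\bibitem{BON} N. Bondarenko, \emph{Inverse Sturm--Liouville problem with analytical functions in the boundary condition}, arXiv:2002.12076.
\bibitem{BOR} G. Borg, \emph{Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}, Acta Math. 78 (1946), 1--96.
\bibitem{CK} D. Chelkak, E. Korotyaev, \emph{The inverse Sturm--Liouville problem with mixed boundary conditions}, arXiv:math/0607811.
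\bibitem{DLL} Y. Duan, Y. Li, Z. Liu, \emph{The mixed spectral problem for radial Schr\"odinger operators and Paley--Wiener spaces}, arXiv:2608.12733.
\bibitem{HAT} B. Hatino\u{g}lu, \emph{Mixed data in inverse spectral problems for the Schr\"odinger operators}, J. Spectr. Theory 11 (2021), 281--322; arXiv:1903.02600.
\bibitem{HOR} M. Horv\'ath, \emph{Inverse spectral problems and closed exponential systems}, Ann. of Math. 162 (2005), 885--918.
\bibitem{HS} M. Horv\'ath, O. S\'af\'ar, \emph{Inverse eigenvalue problems}, J. Math. Phys. 57 (2016), 112102.
\bibitem{IT} E. L. Isaacson, E. Trubowitz, \emph{The inverse Sturm--Liouville problem I}, Comm. Pure Appl. Math. 36 (1983), 767--783.
\bibitem{JL} M. Jodeit, B. M. Levitan, \emph{The isospectrality problem for the classical Sturm--Liouville equation}, Adv. Differential Equations 2 (1997), 297--318.
\bibitem{LEV} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.
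\bibitem{LVS2} N. Levinson, \emph{Gap and Density Theorems}, Amer. Math. Soc., 1940.
\bibitem{LVS} N. Levinson, \emph{The inverse Sturm--Liouville problem}, Mat. Tidsskr. B (1949), 25--30.
\bibitem{LX} Z. Liu, X.-J. Xu, \emph{The inverse eigenvalue problems for perturbed Bessel operator with mixed data}, arXiv:2601.01093.
\bibitem{MAR} V. A. Marchenko, \emph{Sturm--Liouville Operators and Applications}, Birkh\"auser, 1986.
\bibitem{PT} J. P\"oschel, E. Trubowitz, \emph{Inverse Spectral Theory}, Academic Press, 1987.
\bibitem{RUD} W. Rudin, \emph{Some theorems on Fourier coefficients}, Proc. Amer. Math. Soc. 10 (1959), 855--859.
\bibitem{SED} A. M. Sedletskii, \emph{The stability of the completeness and minimality in $L^2$ of a system of exponential functions}, Math. Notes 15 (1974), 121--124.
\bibitem{SED2} A. M. Sedletskii, \emph{Excesses of systems, close to one another, of exponentials in $L^p$}, Siberian Math. J. 24 (1983), 626--635.
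\bibitem{TES} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., Amer. Math. Soc., 2014.
\bibitem{XYBX} X.-J. Xu, C.-F. Yang, N. Bondarenko, R. Xia, \emph{Half-inverse problems for perturbed Bessel operators with a known left-hand potential}, arXiv:2611.13478.
\end{thebibliography}

\end{document}
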